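\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Existence of densities for L\'evy processes with low intensity of small jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the weakest condition on the size of the L\'evy measure which guarantees transition densities. It is an integral test with a $\log\log$ borderline, in place of the logarithm of Hartman--Wintner and Kallenberg. Below this borderline we prove a non-resonance criterion. It shows that a semi-selfdecomposable process whose span is algebraic, but neither a Pisot nor a Salem number, has bounded continuous densities for large times. The corresponding Bernoulli convolutions have convolution powers with continuous densities.
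\end{abstract}

\section{Introduction}

Fix $d\geq1$ and a L\'evy measure $\nu$ on $\Rd$. Let $\{P_t\}$ be the convolution semigroup with Fourier transform $e^{-t\Phi}$, where
\[
 \Phi(\xi)=\int\big(1-e^{i\xi\cdot z}+i\xi\cdot z\,\mathbf 1_{|z|\le1}\big)\,\nu(dz),
\]
and put
\[
 \psi(\xi)=\operatorname{Re}\Phi(\xi)=\int(1-\cos\xi\cdot z)\,\nu(dz).
\]
Symmetry of $\nu$ is assumed only where stated. If $e^{-t\psi}$ is integrable, then $P_t$ has a bounded continuous density $p_t$.

Estimates of $p_t$ usually start from a quantitative form of this integrability. Let $\Psi(r)=\sup_{|\xi|\le r}\psi(\xi)$ and $h(t)=1/\sup\{r:\Psi(r)\le1/t\}$. Sztonyk \cite{Sz} obtained lower bounds for $p_t$ for all symmetric $\nu$, singular ones included, such that
\begin{equation}\label{old}
 \int e^{-t\psi(\xi)}|\xi|\,d\xi\le c\,h(t)^{-d-1}.
\end{equation}
By \cite{GS}, this condition forces $\psi$ to grow at least like a power. We study the question which precedes such estimates and goes back to Hartman and Wintner \cite{HW}: how few small jumps are enough for a density to exist?

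We measure the small jumps by
\[
 V(r)=\inf_{|e|=1}\frac1{r^2}\int_{|z|\le r}(e\cdot z)^2\,\nu(dz),
 \qquad
 I(t,r)=\int_0^r e^{-tV(s)}\,\frac{ds}{s}.
\]
The first two theorems answer the question in terms of the size of $\nu$.

\begin{theorem}\label{T1}
If $I(t/16,1)<\infty$, then $e^{-t\psi}$ is integrable and
\[
 \sup_x p_t(x)\le c\,r^{-d}\exp\big(c\,I(t/16,r)\big),\qquad r>0,
\]
where $c=c(d)$. If in addition $\nu$ is symmetric, then
\[
 p_t(x)\ge p_t(0)\Big(1-\frac{|x|^2}{2r^2}-c\,I(t/16,r)\Big),\qquad x\in\Rd,\ r>0.
\]
\end{theorem}

In particular, bounded continuous densities exist for all $t>0$ if
\[
 V(r)\big/\log\log(1/r)\to\infty\quad\text{as }r\to0.
\]
The test cannot be improved for any profile $V$. We call the image of $\nu$ under a Borel map $T$ with $|Tz-z|\le\varepsilon|z|$ an \emph{$\varepsilon$-perturbation} of $\nu$.

\begin{theorem}\label{T2}
Let $d=1$.

\emph{(a)} For each $\varepsilon\in(0,1/2]$ the following are equivalent:
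\begin{enumerate}
\item[\rm(i)] $I(t,1)<\infty$ for all $t>0$;
\item[\rm(ii)] every $\varepsilon$-perturbation of $\nu$ has bounded continuous densities for all $t>0$;
\item[\rm(iii)] every $\varepsilon$-perturbation of $\nu$ has absolutely continuous laws for all $t>0$.
\end{enumerate}
The same holds with ``for some $t>0$'' in all three statements.

\emph{(b)} If $\nu$ is concentrated on $\{\pm2^n:n\in\Z\}$, then $P_t$ is absolutely continuous when
\[
 \sum_{k\ge0}e^{-2t\psi(2\pi2^k)}<\infty,
\]
and singular otherwise.
\end{theorem}

Taking $d$ independent copies of a one-dimensional process does not change $V$, so the test is optimal in every dimension.

If $\nu$ puts bounded mass on each dyadic annulus, the test fails and the answer depends on the position of the jumps. For this case we use the following condition.
\begin{equation}\tag{\bf B}\label{B}
\begin{array}{c}
\textit{There are }M,\kappa>0\textit{ and }K>1\textit{ such that }
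\nu(r<|z|\le2r)\le M\textit{ for }r\le\frac12,\textit{ and}\\[4pt]
\displaystyle\int_{s\le|\xi||z|\le s^K}(1-\cos\xi\cdot z)\,\nu(dz)\ge\kappa
\quad\textit{whenever }s\ge2\textit{ and }s^K\le|\xi|.
\end{array}
\end{equation}
The lower bound in \eqref{B} involves about $\log\log|\xi|$ disjoint ranges of jump sizes. The pointwise bound which it gives, $\psi(\xi)\ge c\log\log|\xi|$, is far too weak to make $e^{-t\psi}$ integrable. Nevertheless we have our third main result.

\begin{theorem}\label{T3}
If \eqref{B} holds, then $e^{-t\psi}$ is integrable for all $t\ge t_0(d,M,K,\kappa)$.
\end{theorem}

The first application concerns semi-selfdecomposable processes on $\R$ with span $\theta>1$. Their L\'evy measures have the form
\begin{equation}\label{ssd}
 \nu(A)=\sum_{k\ge0}\nu_0(\theta^kA),\qquad \nu_0\neq0 .
\end{equation}
An algebraic integer $\theta>1$ is a Pisot number if its other conjugates lie in the open unit disc. It is a Salem number if they lie in the closed unit disc and at least one lies on the circle.

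\begin{theorem}\label{T4}
Let $\theta>1$ be an algebraic number which is not a Salem number. If $\theta$ is not a Pisot number, then for every L\'evy measure \eqref{ssd} the law $P_t$ has a bounded continuous density for all large $t$. If $\theta$ is a Pisot number and $\nu_0=\delta_1$, then $P_t$ is singular for all $t$.
\end{theorem}

The Pisot half is classical and is included for completeness. Large $t$ is needed in the other half, because for $\nu_0=\delta_1$ the law $P_t$ is singular when $t$ is small \cite{W}.

\begin{corollary}\label{C}
Let $\theta>1$ be algebraic and neither a Pisot nor a Salem number. Let $Y_k$ be i.i.d.\ non-constant real random variables such that $\sum_{k\ge0}\theta^{-k}Y_k$ converges, and let $\mu$ be the law of the sum. Then $\hat\mu\in L^p(\R)$ for some $p<\infty$. Hence $\mu^{*n}$ has a bounded continuous density for all large $n$.
\end{corollary}

This applies, for example, to the law of $\sum\pm(2/3)^k$. The second application removes \eqref{old} from the Gaussian lower bound of \cite[Theorem 1.1]{Sz}. The bound therefore holds for all symmetric processes covered above.

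\begin{theorem}\label{T5}
Let $\nu$ be symmetric and let $e^{-t_0\psi}$ be integrable for some $t_0>0$. Then there are positive constants $c_1,\dots,c_4$ such that
\[
 p_t(x)\ge c_1h(t)^{-d}e^{-c_2|x|^2/t},\qquad t>c_3,\ |x|\le c_4t .
\]
\end{theorem}

We do not obtain a criterion for every individual $\nu$. In particular, we decide nothing for Salem numbers or for a given transcendental span.

We now describe earlier work. The Hartman--Wintner condition $\psi(\xi)/\log|\xi|\to\infty$ gives smooth densities \cite{HW,KS}. Kallenberg \cite{Kal} used the condition $V(r)/\log(1/r)\to\infty$, which was extended to $\Rd$ in \cite{BKL}. Alishahi and Salavati \cite{AS} proved absolute continuity for symmetric laws on $\R$ when $\int_0^1dr/(rV(r))<\infty$; this is a special case of Theorem \ref{T1}. The conditions of Tucker \cite{Tu} and Sato \cite[Section 27]{Sa} require an absolutely continuous part in $\nu$ or in a convolution power of $\nu$, and say nothing about discrete $\nu$. Orey \cite{O} constructed singular laws with very high intensity of small jumps.

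For the measures \eqref{ssd} see Watanabe \cite{W} and Lindner and Sato \cite{LS}. There absolute continuity at large times comes from power decay of the Fourier transform. Such decay is known for almost every $\theta$ \cite{E40,Kah} and for special algebraic integers \cite{DFW}. For the general $\theta$ of Corollary \ref{C} only logarithmic decay is known, to our knowledge (see \cite{BS}). The absolute continuity theorems of Garsia \cite{Ga}, Varj\'u \cite{V} and Kittle \cite{Ki} need $\theta$ to be of a special form, or close to $1$ in terms of its Mahler measure.

Our proofs do not estimate $e^{-t\psi}$ pointwise. They compare its integrals over different regions, using positive definiteness. Several ingredients are borrowed. Lemma \ref{translate} is standard in the theory of concentration functions (cf.\ \cite{Es}). Summation over scales also underlies the criteria in \cite{V,Ki}. Lemma \ref{sing} adapts the usual argument for Riesz products \cite{P}. Lemma \ref{strict} uses Ginibre's duplication of variables \cite{Gi}, which was combined with the Cauchy--Schwarz inequality for Gaussians on lattices in \cite{RS}. Lemma \ref{dio} is the kind of estimate behind the logarithmic decay in \cite{BS}.

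\section{Preliminaries}

The letter $c$ denotes positive constants which may change from line to line. We write $|\xi|_\infty$ for the maximum norm and $\|x\|$ for the distance from $x\in\R$ to $\Z$. We use the inequalities $1-\cos u\le u^2/2$ for all $u$ and $1-\cos u\ge u^2/3$ for $|u|\le2$.

The function $r^2V(r)$ is nondecreasing, so $V(s)\le4V(r)$ for $r/2\le s\le r$. It follows that
\begin{equation}\label{sum}
 I(4\tau,2r)\le\log2\,\sum_{k\ge0}e^{-\tau V(2^{-k}r)}\le I(\tau/4,r),\qquad \tau,r>0.
\end{equation}

For every L\'evy measure $\lambda$, the function
\begin{equation}\label{F}
 F(\xi)=\exp\Big(-\int(1-\cos\xi\cdot z)\,\lambda(dz)\Big)
\end{equation}
is positive and is the Fourier transform of a probability measure.

\begin{lemma}\label{translate}
Let $F$ be given by \eqref{F} and let $E$ be a convex body symmetric about $0$. Then
\[
 \int_{\xi_0+aE}F\le(10a)^d\int_EF,\qquad \xi_0\in\Rd,\ a\ge1.
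\]
\end{lemma}

\begin{proof}
Let $g=\mathbf 1_{E/2}*\mathbf 1_{E/2}/|E/2|$. Then $\hat g\ge0$ and $2^{-d}\mathbf 1_{E/2}\le g\le\mathbf 1_E$. If $F=\hat\mu$, then for every $\eta$,
\[
 \int F(\xi)g(\xi-\eta)\,d\xi=\int e^{i\eta\cdot x}\hat g(x)\,\mu(dx)\le\int\hat g\,d\mu=\int Fg\le\int_EF .
\]
By comparison of volumes, $aE$ is covered by $(5a)^d$ translates of $E/2$.
\end{proof}

\section{The integral test}

\subsection{Existence of densities}

Fix $t$ and put $W(R)=\int_{|\xi|\le R}e^{-t\psi(\xi)}\,d\xi$.

\begin{lemma}\label{shell}
There is $c=c(d)$ such that
\[
 W(2/r)-W(1/r)\le c\,e^{-tV(r)/4}\,W(1/r),\qquad r>0.
\]
\end{lemma}

\begin{proof}
Let $F$ be given by \eqref{F} with $\lambda=t\mathbf 1_{|z|>r}\nu$, and put
\[
 G(\xi)=r^2|\xi|^2+t\int_{|z|\le r}(\xi\cdot z)^2\,\nu(dz),\qquad E=\{G\le1\}.
\]
The ellipsoid $E$ is contained in $\{|\xi|\le1/r\}$, and $F\le e^{1/2}e^{-t\psi}$ on $E$.

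If $1/r<|\xi|\le2/r$, then $G(\xi)\ge tV(r)$ and
\[
 e^{-t\psi(\xi)}\le e^{-(G(\xi)-4)/3}F(\xi)\le e^{4/3}e^{-tV(r)/4}e^{-G(\xi)/12}F(\xi).
\]
By Lemma \ref{translate},
\[
 \int e^{-G/12}F\le\sum_{j\ge1}e^{-(j-1)/12}\int_{\sqrt j\,E}F\le c\int_EF\le c\,W(1/r).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We apply Lemma \ref{shell} at the radii $2^{-k}r$, $k\ge0$, and use \eqref{sum}. This gives
\[
 W(\infty)\le W(1/r)\prod_{k\ge0}\big(1+c\,e^{-tV(2^{-k}r)/4}\big)\le c\,r^{-d}\exp\big(c\,I(t/16,r)\big).
\]
The first assertion follows by Fourier inversion. Adding the same inequalities, we also get
\[
 W(\infty)-W(1/r)\le c\,I(t/16,r)\,W(\infty).
\]
For symmetric $\nu$ we have $(2\pi)^dp_t(0)=W(\infty)$ and
\[
 (2\pi)^d\big(p_t(0)-p_t(x)\big)=\int(1-\cos\xi\cdot x)e^{-t\psi(\xi)}d\xi
 \le\frac{|x|^2}{2r^2}W(1/r)+2\big(W(\infty)-W(1/r)\big).
\]
This proves the second assertion.
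\end{proof}

\subsection{Singular laws}

In this subsection $d=1$ and $\xi_k=2\pi2^k$. For $q\ge1$ let
\[
 D_q=\{m2^n:\ m,n\in\Z,\ 0<|m|<2^q\}
\]
be the set of numbers with at most $q$ significant binary digits. If $z=m2^n\in D_q$ and $2^lz\notin\Z$, then $l+n<0$. Hence
\begin{equation}\label{digits}
 |z|<2^{q-l}\qquad\text{and}\qquad\|2^lz\|\ge2^{l+n}\ge2^{l-q}|z| .
\end{equation}

\begin{lemma}\label{sing}
If $\nu$ is concentrated on $D_q$ and $\sum_{k\ge0}e^{-2t\psi(\xi_k)}=\infty$, then $P_t$ is singular.
\end{lemma}

\begin{proof}
Put $f_k(x)=e^{i\xi_kx}$ and $\varphi_k=\int f_k\,dP_t=e^{-t\Phi(\xi_k)}$. By the L\'evy--Khintchine formula, the covariance of $f_k$ and $f_l$ under $P_t$ is
\[
 C_{kl}=\varphi_k\overline{\varphi_l}\,\big(e^{t\Gamma_{kl}}-1\big),\qquad
 \Gamma_{kl}=\int(f_k-1)\overline{(f_l-1)}\,d\nu .
\]
Let $k<l$. If $z\in D_q$ and $f_l(z)\ne1$, then by \eqref{digits},
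\[ |f_l(z)-1|\ge4\|2^lz\|\ge4\cdot2^{l-q}|z|,\qquad |f_k(z)-1|\le2\pi2^k|z| .
\]
Since $\int|f_l-1|^2d\nu=2\psi(\xi_l)$, we get $|\Gamma_{kl}|\le\gamma\,\psi(\xi_l)$ with $\gamma=\pi2^{q+k-l}$. If $l-k\ge q+3$, then $\gamma\le1/2$, and with $u=t\psi(\xi_l)$,
\[
 |C_{kl}|\le e^{-u}(e^{\gamma u}-1)\le\gamma ue^{-u/2}\le\gamma .
\]
In any case $|C_{kl}|\le1$. Thus $\sup_k\sum_l|C_{kl}|<\infty$, and the Hermitian matrix $(C_{kl})$ is bounded on $\ell^2$.

Let $Z_N=\sum_{k\le N}\overline{\varphi_k}f_k$ and $A_N=\sum_{k\le N}|\varphi_k|^2$, so that $A_N\to\infty$. Under $P_t$, the function $Z_N$ has mean $A_N$ and variance at most $cA_N$. The integral of $|Z_N|^2$ over a unit interval equals $A_N$. By Chebyshev's inequality, the set $U_N=\{|Z_N|\ge A_N/2\}$ satisfies
\[
 P_t(U_N^c)\le c/A_N,\qquad |U_N\cap[j,j+1]|\le4/A_N,\quad j\in\Z .
\]
Along a subsequence with $\sum1/A_N<\infty$, the set $\liminf U_N$ is Lebesgue null and carries $P_t$.
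\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
(a) Let $\nu'$ be an $\varepsilon$-perturbation of $\nu$, and let $V'$ and $\psi'$ correspond to $\nu'$. Since $|z|/2\le|Tz|\le3|z|/2$, we have $V'(r)\ge V(2r/3)/9$. Thus (i) implies (ii) by Theorem \ref{T1}. Clearly (ii) implies (iii).

Choose $q$ with $2^{1-q}\le\varepsilon$, and let $Tz$ be $z$ truncated to its first $q$ significant binary digits. This defines an $\varepsilon$-perturbation $\nu'$ concentrated on $D_q$, and $|z|/2\le|Tz|\le|z|$. By \eqref{digits}, only the points with $|z|\le2^{q+1-l}$ contribute to $\psi'(\xi_l)$. Therefore
\[
 2\psi'(\xi_l)\le\xi_l^2\int_{|z|\le2^{q+1-l}}z^2\,\nu(dz)=A\,V(2^{q+1-l}),\qquad A=4^{q+2}\pi^2 .
\]
By \eqref{sum} and Lemma \ref{sing}, the law of $\nu'$ at time $t$ is singular whenever $I(4At,1)=\infty$. So (iii) implies (i). Each of these arguments also applies to the version with ``for some $t>0$''.

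(b) If the series diverges, we use Lemma \ref{sing} with $q=1$. The case of a convergent series is treated in the Appendix.
\end{proof}

As an example, let $\nu=\sum_{n\ge1}(\log n)\,\delta_{2^{-n}}$. Then $V(r)$ is comparable to $\log\log(1/r)$ for small $r$, and $\psi(\xi_k)=\gamma_0\log k+o(1)$, where $\gamma_0=\sum_{i\ge1}(1-\cos(2\pi2^{-i}))$. The law $P_t$ is singular for $t\le1/(2\gamma_0)$ and absolutely continuous for $t>1/(2\gamma_0)$.

\section{L\'evy measures with bounded mass on dyadic annuli}

The next lemma is a strict form of Lemma \ref{translate}. Suppose that $F$ has little mass around the origin, apart from its central peak. Then $F$ has small integral over every cube on which it is pointwise small, however large the cube is.

\begin{lemma}\label{strict}
Let $F$ be given by \eqref{F} with a finite measure $\lambda$. Let $Q$ be a closed cube of side $\sigma$ with edges parallel to the axes. If $\rho>0$, $0<\delta\le1$ and
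\[
 \int_{\rho<|\eta|_\infty\le\sigma}F(\eta)\,d\eta\le\delta\rho^d,
\]
then, with $c=c(d)$,
\[
 \int_QF\le c\,\rho^d\Big(\sup_QF+\delta^{1/4}\Big).
\]
\end{lemma}

\begin{proof}
The kernel
\[
 H(u,v)=F(u+v)F(u-v)=e^{-2\lambda(\Rd)}\exp\Big(2\int\cos(u\cdot z)\cos(v\cdot z)\,\lambda(dz)\Big)
\]
is positive semidefinite, as the exponential of a positive semidefinite kernel. Write $H(A,B)=\int_A\int_BH(u,v)\,du\,dv$, and put
\[
 J=\int_QF,\qquad N=\{\rho<|v|_\infty\le\sigma/2\}.
\]
In the integral $J^2=\int_Q\int_QF(\xi)F(\xi')\,d\xi\,d\xi'$, the pairs with $|\xi-\xi'|_\infty\le2\rho$ contribute at most $(4\rho)^dJ\sup_QF$. For the other pairs we substitute $\xi=u+v$, $\xi'=u-v$; then $u\in Q$ and $v\in N$. By the Cauchy--Schwarz inequality for $H$,
\begin{equation}\label{CS}
 J^2\le(4\rho)^dJ\sup_QF+2^dH(Q,Q)^{1/2}H(N,N)^{1/2}.
\end{equation}

The integral of $F$ over $Q-Q=[-\sigma,\sigma]^d$ is at most $(2^d+1)\rho^d$. The set $Q+Q$ is a translate of $Q-Q$, so Lemma \ref{translate} gives
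\[
 H(Q,Q)\le\int_{Q+Q}F\ \int_{Q-Q}F\le c\,\rho^{2d}.
\]
If $v,v'\in N$, then both points $v\pm v'$ lie in $[-\sigma,\sigma]^d$, and at least one of them has maximum norm greater than $\rho$. Hence $H(N,N)\le c\,\delta\rho^{2d}$. Now \eqref{CS} becomes
\[
 J^2\le c\,\rho^dJ\sup_QF+c\,\delta^{1/2}\rho^{2d},
\]
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
In this proof the constants depend only on $d$, $M$ and $K$. For integers $0\le a\le b$ and $n\ge0$ we put
\[
 F_{a,b}(\xi)=\exp\Big(-t\int_{2^{-b}<|z|\le2^{-a}}(1-\cos\xi\cdot z)\,\nu(dz)\Big),
 \qquad S_n=\{2^n\le|\xi|_\infty<2^{n+1}\}.
\]
Fix an integer $L\ge K(d+1)$. We first note that for integers $a\ge0$, $w\ge1$ and $\ell\ge Lw$,
\begin{equation}\label{gain}
 F_{a,\,a+\ell-w}\le e^{-\kappa t}\quad\text{on }S_{a+\ell}.
\end{equation}
Indeed, let $\xi\in S_{a+\ell}$ and $s=2^{w+d}$. Then $2^{a+\ell}\le|\xi|<2^{a+\ell+d}$ and $s^K\le2^\ell\le|\xi|$. Every $z$ with $s\le|\xi||z|\le s^K$ satisfies $2^{-(a+\ell-w)}<|z|\le2^{-a}$. So \eqref{gain} follows from \eqref{B}.

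Define
\[
 R(\ell)=\sup_{a\ge0}\ 2^{-ad}\int_{S_{a+\ell}}F_{a,\,a+\ell}(\xi)\,d\xi,\qquad \delta=e^{-\kappa t/2}.
\]
We claim that for all sufficiently large $t$,
\begin{equation}\label{claim}
 R(\ell)\le\delta\,\ell^{-2},\qquad\ell\ge L .
\end{equation}
This implies the theorem, because $e^{-t\psi}\le F_{0,\ell}$ and therefore
\[
 \int e^{-t\psi}\le2^{(L+1)d}+\sum_{\ell\ge L}R(\ell).
\]

We prove \eqref{claim} by induction on $\ell$. If $L\le\ell<L^2$, then \eqref{gain} with $w=1$ gives $R(\ell)\le2^{(L^2+2)d}e^{-\kappa t}$. For large $t$ this is at most $\delta L^{-4}$.

Now let $\ell\ge L^2$, and assume \eqref{claim} for the smaller values. Put $w=\lfloor\ell/L\rfloor$, so that $L\le w<\ell$ and $Lw\le\ell\le2Lw$. Fix $a\ge0$ and let $b=a+\ell-w$. Then
\[
 F_{a,\,a+\ell}=F_{a,b}\,F_{b,\,b+w},\qquad S_{a+\ell}=S_{b+w}.
\]
Let $t\ge2$, choose $j$ with $t\le2^j<2t$, and tile $S_{a+\ell}$ by dyadic cubes $Q$ of side $\sigma=2^{b-j}$. We estimate the two factors on each cube.

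The factor with the smaller jumps is almost constant on $Q$. Indeed, the first part of \eqref{B} gives
\[
 |\nabla\log F_{b,\,b+w}|\le t\int_{|z|\le2^{-b}}|z|\,\nu(dz)\le2Mt\,2^{-b}\le2M/\sigma ,
\]
and hence
\begin{equation}\label{fine}
 \sup_QF_{b,\,b+w}\le c\,\sigma^{-d}\int_QF_{b,\,b+w}.
\end{equation}

To the other factor we apply Lemma \ref{strict} with $\rho=2^{a+L}$. Since $\sigma<2^b$, the set $\{\rho<|\eta|_\infty\le\sigma\}$ is covered by the shells $S_n$ with $a+L\le n<b$. For such $n$ we have $F_{a,b}\le F_{a,n}$ and $L\le n-a<\ell$. By the induction hypothesis,
\[
 \int_{\rho<|\eta|_\infty\le\sigma}F_{a,b}\le2^{ad}\sum_{L\le\ell'<\ell}R(\ell')\le\delta\rho^d .
\]
Also $\sup_QF_{a,b}\le e^{-\kappa t}\le\delta^{1/4}$ by \eqref{gain}. Thus
\begin{equation}\label{coarse}
 \int_QF_{a,b}\le c\,2^{ad}\delta^{1/4}.
\end{equation}

We multiply \eqref{fine} by \eqref{coarse} and sum over $Q$. This yields
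\[
 2^{-ad}\int_{S_{a+\ell}}F_{a,\,a+\ell}\le c\,\delta^{1/4}\sigma^{-d}\int_{S_{b+w}}F_{b,\,b+w}
 \le c\,\delta^{1/4}(2t)^dR(w)\le c\,t^de^{-\kappa t/8}\,\delta\,\ell^{-2}.
\]
In the last step we used \eqref{claim} for $w$ and the inequality $\ell\le2Lw$. The constant $c$ does not depend on $a$, $\ell$ or $t$. For $t$ so large that $c\,t^de^{-\kappa t/8}\le1$, the induction is complete.
\end{proof}

\section{Application to semi-selfdecomposable processes}

Let $d=1$, $\nu_\theta=\sum_{k\ge0}\delta_{\theta^{-k}}$ and $\psi_\theta(\xi)=\sum_{k\ge0}(1-\cos\xi\theta^{-k})$. The next lemma will give \eqref{B} for $\nu_\theta$.

\begin{lemma}\label{dio}
Let $\theta>1$ be algebraic and neither a Pisot nor a Salem number. There are $c_0,K_0>0$ such that for every real $x\ge1$ some integer $j$ with $0\le j\le K_0(1+\log x)$ satisfies $\|x\theta^j\|\ge c_0$.
\end{lemma}

\begin{proof}
Let $\sum_{i=0}^Da_iX^i\in\Z[X]$ be the minimal polynomial of $\theta$, with roots $\theta_1=\theta,\theta_2,\dots,\theta_D$. Put $c_0=1/(2\sum|a_i|)$. Suppose that
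\[
 x\theta^j=A_j+\epsilon_j,\qquad A_j\in\Z,\quad|\epsilon_j|<c_0,\qquad 0\le j<N+D .
\]
We have to show that $N\le c(1+\log x)$.

For $0\le j<N$, the integer $\sum_ia_iA_{j+i}=-\sum_ia_i\epsilon_{j+i}$ has modulus less than $1$, so it is zero. Let $\omega_0,\dots,\omega_{D-1}$ be the basis of $\mathbb Q(\theta)$ dual to $1,\theta,\dots,\theta^{D-1}$ with respect to the trace, and put $\alpha=\sum_{j<D}A_j\omega_j$. Then $\alpha\ne0$, because $A_0\ge1$. The sequence $\Tr(\alpha\theta^j)$ satisfies the same recurrence as $A_j$ and has the same first $D$ terms. So $A_j=\Tr(\alpha\theta^j)$ for $0\le j<N+D$, and in particular $\alpha\theta^N=\sum_{j<D}A_{N+j}\omega_j$. Fix an integer $m\ge1$, depending only on $\theta$, such that all $m\omega_j$ are algebraic integers. Then $m\alpha$ and $m\alpha\theta^N$ are algebraic integers.

Let $\alpha_i$ be the conjugate of $\alpha$ corresponding to $\theta_i$. We have
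\[
 \epsilon_j=(x-\alpha_1)\theta^j-\sum_{i\ge2}\alpha_i\theta_i^j .
\]
We invert the Vandermonde matrix, first for $0\le j<D$ and then for $N\le j<N+D$. This gives
\[
 |\alpha_1|\le cx,\qquad|\alpha_i|\le c,\qquad|\alpha_i\theta_i^N|\le c\qquad(i\ge2).
\]
Consider the positive integer $n=|\prod_im\alpha_i|$, the absolute norm of $m\alpha$. By the assumption on $\theta$, one of the following two cases occurs.

If $|\theta_i|>1$ for some $i\ge2$, then $1\le n\le cx\,|\theta_i|^{-N}$.

If $\theta$ is not an algebraic integer, then $\theta$ has negative order at some prime ideal $\mathfrak p$. Since $m\alpha\theta^N$ is integral, $\mathfrak p^N$ divides $m\alpha$. Hence $2^N\le n\le cx$.

In both cases $N\le c(1+\log x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Let $\theta$ be as in Lemma \ref{dio}. The first part of \eqref{B} is clear for $\nu_\theta$. Choose $K$ so large that
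\[
 2\pi\theta s\cdot\theta^{K_0(1+\log(\theta s))}\le s^K,\qquad s\ge2 .
\]
Let $s\ge2$ and $|\xi|\ge s^K$. Let $y$ be the integer power of $\theta$ for which $x=|\xi|y/(2\pi)$ lies in $[s,\theta s)$. Take $j$ from Lemma \ref{dio} and put $z=y\theta^j$. Then $s\le|\xi|z\le s^K$. In particular $z\le1$, so $z$ is an atom of $\nu_\theta$. Moreover $1-\cos\xi z\ge8\|x\theta^j\|^2\ge8c_0^2$. Thus \eqref{B} holds, and $e^{-t\psi_\theta}$ is integrable for large $t$ by Theorem \ref{T3}.

For a measure \eqref{ssd} we have $\psi(\xi)=\int\psi_\theta(\xi z)\,\nu_0(dz)$. Choose $\epsilon>0$ such that $A=\{\epsilon\le|z|\le1/\epsilon\}$ has mass $a=\nu_0(A)>0$. By Jensen's inequality and a change of variables,
\begin{equation}\label{jensen}
 \int e^{-t\psi(\xi)}d\xi\le\frac1a\int_A\int e^{-ta\psi_\theta(\xi z)}\,d\xi\,\nu_0(dz)\le\frac1\epsilon\int e^{-ta\psi_\theta(\xi)}d\xi .
\end{equation}
The right-hand side is finite for large $t$.

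If $\theta$ is a Pisot number, we use the argument of Erd\H os \cite{E39}. The numbers $\|\theta^j\|$ decay exponentially as $j\to\pm\infty$, so $\psi_\theta(2\pi\theta^n)$ is bounded in $n$. By the Riemann--Lebesgue lemma, $P_t$ is not absolutely continuous. A law with an infinite discrete L\'evy measure and no Gaussian part is either absolutely continuous or singular (\cite{HW}; see \cite[Section 27]{Sa}). Hence $P_t$ is singular.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $\nu_0$ be the law of $Y_0-Y_1$ restricted to $\R\setminus\{0\}$, which is a nonzero measure. Since $1-u\le e^{-u}$,
\[
 |\hat\mu(\xi)|^2=\prod_{k\ge0}\Big(1-\int(1-\cos\xi\theta^{-k}z)\,\nu_0(dz)\Big)\le\exp\Big(-\int\psi_\theta(\xi z)\,\nu_0(dz)\Big).
\]
As in \eqref{jensen}, $|\hat\mu|^{2t}$ is integrable for large $t$.
\end{proof}

The rate $\log\log|\xi|$ given by \eqref{B} is necessary in this example. Indeed, $\psi_\theta$ is Lipschitz and $\psi_\theta(\xi/\theta)\le\psi_\theta(\xi)$. Integrating over unit intervals around the points $\xi\theta^{-j}$, we get
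\[
 \int e^{-t\psi_\theta}\ge c(t,\theta)\,e^{-t\psi_\theta(\xi)}\log|\xi|\quad\text{for large }|\xi|.
\]
So integrability forces $t\psi_\theta(\xi)\ge\log\log|\xi|-c$, for every $\theta>1$.

\section{Application to lower estimates}

\begin{proof}[Proof of Theorem \ref{T5}]
Let $\tilde\psi$ be the exponent of $\mathbf 1_{|z|\le1}\nu$, and let $\bar P_t$ be the compound Poisson law of the remaining jumps. Since $\psi-\tilde\psi$ is bounded, $e^{-t_0\tilde\psi}$ is integrable. For $t\ge t_0$ we thus have $p_t=\tilde p_t*\bar P_t$, where $\tilde p_t$ is the density corresponding to $\tilde\psi$.

The function $\tilde\psi^{1/2}$ is continuous and subadditive. Hence the integrability implies that $\tilde\psi(\xi)\to\infty$ as $|\xi|\to\infty$ and that $\tilde\psi$ vanishes only at $0$. In particular, the matrix $\int_{|z|\le1}zz^T\nu(dz)$ is nondegenerate, and
\begin{equation}\label{quad}
 \psi(\xi)\ge\tilde\psi(\xi)\ge c\,(|\xi|^2\wedge1).
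\end{equation}
By Fourier inversion and dominated convergence, $s^{d/2}\tilde p_s(\sqrt s\,y)$ converges uniformly to a Gaussian density as $s\to\infty$. So there is $t_1\geq t_0$ such that
\[
 \tilde p_s(y)\ge c\,s^{-d/2},\qquad s\ge t_1,\ |y|\le3\sqrt s .
\]

We now use the chaining argument, as in \cite{Sz}. Let $t\ge2t_1$ and $|y|\le t/\sqrt{2t_1}$. Put $n=\lfloor|y|^2/t\rfloor+1$ and $s=t/n$, so that $s\ge t_1$ and $|y|/n\le\sqrt s$. In the convolution $\tilde p_t=\tilde p_s^{\,*n}$ we restrict the intermediate points to the balls $B(iy/n,\sqrt s)$, $0<i<n$. This gives
\begin{equation}\label{chain}
 \tilde p_t(y)\ge c^ns^{-d/2}\ge c\,t^{-d/2}e^{-c'|y|^2/t}.
\end{equation}

Let $g$ be the function from the proof of Lemma \ref{translate} for the unit ball. Then $\hat g\ge c$ on the unit ball, and the Fourier transform of $\bar P_t$ is at least $e^{-t\psi}$. By \eqref{quad}, $h(t)\ge c\sqrt t$ for large $t$. Since $t\psi\le1$ on $\{|\xi|\le1/h(t)\}$, we obtain
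\[
 \bar P_t\big(B(0,\sqrt t)\big)\ge\int g(y/\sqrt t)\,\bar P_t(dy)\ge c\,t^{d/2}\int_{|\xi|\le1/\sqrt t}e^{-t\psi(\xi)}d\xi\ge c\,t^{d/2}h(t)^{-d}.
\]
Finally, $p_t(x)\ge\int_{B(0,\sqrt t)}\tilde p_t(x-y)\,\bar P_t(dy)$. For large $t$ and $|x|\le t/(2\sqrt{2t_1})$ we may apply \eqref{chain} under the integral, and the theorem follows.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Theorem \ref{T2}(b) for a convergent series]
Every nonzero integer has a signed binary expansion without adjacent digits,
\[
 j=\pm2^{k_1}\pm\dots\pm2^{k_N},\qquad k_1\ge0,\quad g_i=k_i-k_{i-1}\ge2\quad(i\ge2).
\]
Put $\beta(g)=1-3\cdot2^{-g}$, so that $\beta(g)\ge1/4$ for $g\ge2$. We claim that
\begin{equation}\label{naf}
 \psi(2\pi j)\ge\psi(\xi_{k_1})+\sum_{i=2}^N\beta(g_i)\,\psi(\xi_{k_i}).
\end{equation}

It suffices to check this for $\psi(\xi)=f(2^{-n}\xi)$, where $f(x)=1-\cos x$ and $n\in\Z$. The digits with $k_i\ge n$ affect neither side, and equality holds if at most one digit remains. Otherwise let $i\ge2$ be the largest index with $k_i<n$. Put $g=g_i$ and $x=2\pi2^{k_i-n}$, so that $x=\pi$ or $0<x\le\pi/2$. The left-hand side of \eqref{naf} equals $f(x(1+u))$ with $|u|\le\frac43\,2^{-g}\le\frac13$. We have $f(x(1+u))\ge(1-|u|)^2f(x)$, by the concavity of the sine on $[0,\pi/2]$ and the symmetry of $f$ about $\pi$. The digits with indices less than $i$ contribute at most
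\[
 \frac{x^2}2\,4^{-g}\sum_{m\ge0}16^{-m}\le\frac83\,4^{-g}f(x)
\]
to the right-hand side, since $x^2\le5f(x)$. Now \eqref{naf} follows from
\[
 \Big(1-\frac43\,2^{-g}\Big)^2-\frac83\,4^{-g}\ge\beta(g),\qquad g\ge2 .
\]

Let $a_k=e^{-2t\psi(\xi_k)}$, so that $\sum_k a_k<\infty$, and let $b_k=2\sum_{g\ge2}a_{k+g}^{\beta(g)}$. For $0\le a\le1$, the two cases $a\ge2^{-g}$ and $a<2^{-g}$ give
\[
 a^{\beta(g)}\le3a+\min\{2^{-g/4},a^{1/4}\}.
\]
Hence the numbers $b_k$ are finite and tend to zero, and so do $b_n^*=\sup_{k\ge n}b_k$. We sum over the digits of $j$, starting from the highest one, and use \eqref{naf} and $k_i\ge i-1$. This gives
\[
 \sum_{j\ne0}e^{-2t\psi(2\pi j)}\le2\Big(\sum_{k\ge0}a_k\Big)\sum_{N\ge1}\ \prod_{i=1}^{N-1}b^*_{i-1}<\infty .
\]
Thus the image of $P_t$ in $\R/\Z$ has square summable Fourier coefficients and is absolutely continuous. The image of a Lebesgue null set is null, so $P_t$ is absolutely continuous.
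\end{proof}

\end{document}
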